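\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\Em}{Em}
\newcommand{\Z}{\mathbb{Z}}

\title{Consecutive Patterns in Full Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bi-infinite sequences over a finite alphabet that avoid a word $u$ form a shift of finite type $X_u$. Chandgotia--Marcus--Richey--Wu began the classification of these shifts up to conjugacy. They treated words that do not overlap themselves and left the general case open, even for the pair $110110$, $011011$. We complete the classification. Apart from four binary words of each length $k\ge3$, whose classes we also determine, $X_u$ and $X_v$ are conjugate exactly when $u$ and $v$ have the same length and the same self-overlaps. In that case, some automorphism of the full shift turns the occurrences of $u$ into occurrences of $v$ in the same positions. This automorphism comes from a local bijection on finite words, which supplies the bijections missing from work of Carrigan--Hollars--Rowland. We also obtain the corresponding classification in every dimension, when the alphabet is large compared to the number of letters used by the patterns.
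\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A=\{0,1,\dots,q-1\}$ with $q\ge2$, and let $A^*$ be the set of finite words over $A$. For a nonempty word $u$, let $X_u$ be the set of sequences in the \emph{full shift} $A^{\Z}$ in which $u$ never appears in consecutive positions. Guibas and Odlyzko~\cite{GO} showed that the number of words of length $n$ avoiding $u$ depends only on the length and the self-overlaps of $u$. Lind~\cite{Lind} proved the same for the numbers of periodic points of $X_u$.

Two recent papers look for maps that explain these coincidences. Carrigan, Hollars and Rowland~\cite{CHR} give a bijection between words avoiding $u$ and words avoiding $v$ when the self-overlaps of $u$ and $v$ agree as words, and not only in length. The smallest pair that they leave open is $0010010$, $0110110$. Chandgotia, Marcus, Richey and Wu~\cite{CMRW} pose the problem of classifying the shifts $X_u$ up to conjugacy. They prove that words of equal length with no self-overlaps give conjugate shifts, provided that these shifts are irreducible, and they prove a similar result inside the golden mean shift. Their conjugacies are chains of swaps of one word for another; see Cheriyath~\cite{Che} for swaps in other ambient shifts. They show that no such chain joins $110110$ to $011011$, and they leave open whether these two words give conjugate shifts. Equal counts do not answer this question, since even shift equivalence, a much finer invariant, does not imply conjugacy in general~\cite{KR}. In this paper we solve their classification problem for the full shift.

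We first fix our terminology. A \emph{pattern} is a nonempty word $u=u_1u_2\dots u_k$, and $|u|=k$ is its length. For a finite word $x=x_1x_2\dots x_n$ or a sequence $x\in A^{\Z}$, the set of positions where $u$ \emph{occurs} is
\[
\Em(u,x)=\{i: x_ix_{i+1}\dots x_{i+k-1}=u\}.
\]

\begin{defin}
A \emph{border} of $u$ is a nonempty word, shorter than $u$, that is both a prefix and a suffix of $u$. Let $B(u)$ be the set of lengths of the borders of $u$. We call $u$ \emph{bordered} if $B(u)\neq\emptyset$, and \emph{unbordered} otherwise.
\end{defin}

\begin{exa}
The borders of $0010010$ are $0$ and $0010$, and those of $0110110$ are $0$ and $0110$. Both patterns have border lengths $\{1,4\}$. The pattern $1100$ is unbordered.
\end{exa}

A \emph{conjugacy} between two closed, translation-invariant subsets of $A^{\Z}$ is a homeomorphism that commutes with translations. Equivalently, it is a bijection in which each letter of the image is computed by a fixed rule from the letters within a bounded distance~\cite{Hedlund,LM}. A conjugacy from $A^{\Z}$ to itself is an \emph{automorphism}.

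We need a version of this notion for finite words. A length-preserving map $\Phi:A^*\to A^*$ is \emph{local}, with \emph{radius} $R$, if $\Phi(x)_i$ is a fixed function of $x_{i-R}\dots x_{i+R}$, where $x_j$ is a blank symbol when $j<1$ or $j>|x|$. A \emph{local bijection} is a local map with a local inverse. Local bijections form a group. Applying the rule of a local bijection to bi-infinite sequences gives an automorphism of $A^\Z$.

\begin{defin}\label{def:equiv}
Two patterns $u$ and $v$ are
\begin{itemize}
\item \emph{Wilf equivalent}, written $u\sim v$, if $|u|=|v|$ and $B(u)=B(v)$;
\item \emph{locally Wilf equivalent} if there is a local bijection $\Phi$ such that, for all $x\in A^*$,
\begin{equation}\label{eq:em}
\Em(v,\Phi(x))=\Em(u,x).
\end{equation}
\end{itemize}
\end{defin}

The first name is justified because $u\sim v$ holds if and only if $u$ and $v$ are avoided by equally many words of each length; see~\cite{GO} and~\cite[Section~1]{CHR}. The second relation asks for a local bijective proof of super-strong Wilf equivalence, in the sense of~\cite{AE,DE}.

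\section{Summary of Results}\label{sec:summary}

Call a pattern \emph{exceptional} if $q=2$ and it is one of
\[
1^{k-1}0,\qquad 0^{k-1}1,\qquad 01^{k-1},\qquad 10^{k-1}
\]
for some $k\ge3$. The \emph{complement} of a binary word is obtained by interchanging $0$ and $1$. Our main result is the following classification.

\begin{thm}\label{thm:main}
For any patterns $u$ and $v$ over $A$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The patterns $u$ and $v$ are locally Wilf equivalent.
\item Some automorphism $\Phi$ of $A^{\Z}$ satisfies Equation~\eqref{eq:em} for all $x\in A^{\Z}$.
\item The shifts $X_u$ and $X_v$ are conjugate.
\item We have $u\sim v$ and, if either pattern is exceptional, then $v$ is $u$ or its complement.
\end{enumerate}
\end{thm}

Exceptional patterns give reducible shifts~\cite[Section~3]{CMRW}. Thus, irreducible shifts $X_u$ and $X_v$ with $u\sim v$ are always conjugate. In particular, $X_u$ is conjugate to its mirror image unless $u$ is exceptional.

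The theorem also counts the conjugacy classes. The number $\kappa_k$ of sets $B(u)$ with $|u|=k$ does not depend on $q$~\cite{GOperiods}. For patterns of length $k$, there are $\kappa_k$ conjugacy classes if $q\ge3$, and $\kappa_k+2$ if $q=2$ and $k\ge4$. Table~\ref{tab:classes} lists the first values.

\begin{table}[htb]
\centering
\begin{tabular}{lcccccccc}
\hline
Length $k$ & 1&2&3&4&5&6&7&8\\
\hline
$q\ge3$ & 1&2&3&4&6&8&10&13\\
$q=2$ & 1&2&4&6&8&10&12&15\\
\hline
\end{tabular}
\caption{The number of conjugacy classes of shifts $X_u$ with $|u|=k$. The row for $q\ge3$ is the known sequence $\kappa_k$, which is A005434 in~\cite{OEIS}.}\label{tab:classes}
\end{table}

For bordered patterns $u\sim v$, part (i) gives a bijection from words avoiding $u$ to words avoiding $v$. For fixed $u$ and $v$, it can be computed in time linear in the length of the word. Unbordered patterns are covered by~\cite{CHR}, so every Wilf equivalent pair is now accounted for.

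Our second result concerns arrays. Let $F\subset\Z^d$ be finite and nonempty. For $u\in A^F$ and $x\in A^{\Z^d}$, let
\begin{align*}
\Em(u,x)&=\{g\in\Z^d: x_{g+s}=u_s \text{ for all } s\in F\},\\
O(u)&=\{g\in\Z^d: u_s=u_{s+g}\text{ whenever } s,\,s+g\in F\}.
\end{align*}
We define $X_u\subseteq A^{\Z^d}$, conjugacies and automorphisms as before. Chandgotia \emph{et al.}~\cite{CMRW} use overlap data of this kind to prove equalities between numbers of avoiding arrays, both finite and periodic. We obtain conjugacies when there are enough letters.

\begin{thm}\label{thm:higher}
Let $u,v\in A^F$, and suppose that there are at most $q$ distinct pairs $(u_s,v_s)$ with $s\in F$.
\begin{enumerate}[label=(\alph*)]
\item If $O(u)=O(v)$, then some automorphism of $A^{\Z^d}$ satisfies Equation~\eqref{eq:em} for all $x$.
\item If $F$ is a product of intervals, then $X_u$ and $X_v$ are conjugate if and only if $O(u)=O(v)$.
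\end{enumerate}
\end{thm}

For example, the hypothesis holds for any two patterns with entries in $\{0,1\}$ once $q\ge4$. When $q=2$ and $d=2$, it cannot be dropped even for mixing shifts (Proposition~\ref{prop:plane}). We do not know what happens for larger alphabets.

\begin{ques}
For $q\ge3$ and $d\ge2$, does Theorem~\ref{thm:higher}(b) hold with no restriction on the pairs $(u_s,v_s)$?
\end{ques}

Our proofs are based on the method that Auli and Elizalde~\cite{AE} use for consecutive patterns in inversion sequences. When occurrences overlap very little, they exchange two patterns everywhere at once~\cite[Theorem~4.10]{AE}. Otherwise, they change only the occurrences in a prescribed set of positions and apply inclusion-exclusion~\cite[Lemmas~3.9 and~3.10]{AE}. A similar sieve appears in~\cite{CMRW}. The sieve gives equal numbers, but not a local map. Our main step, Theorem~\ref{thm:extend}, is to use these numbers only for words of bounded length. Any matching of such words that respects a few statistics can be applied after every occurrence of a suitable prefix of the pattern, and the result is local.

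Section~\ref{sec:words} is devoted to the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:arrays} to that of Theorem~\ref{thm:higher}.

\section{Patterns in One Dimension}\label{sec:words}

\subsection{The patterns $110110$ and $011011$}

The pair singled out in~\cite{CMRW} can be handled directly.

\begin{prop}\label{prop:warmup}
For $q=2$, the shifts $X_{110110}$ and $X_{011011}$ are conjugate.
\end{prop}

\begin{proof}
The zeros of a sequence cut it into runs of ones, possibly empty or infinite, which we call gaps. A sequence avoids $110110$ if and only if each gap of length $2$ is immediately preceded by a gap of length $0$ or $1$. It avoids $011011$ if and only if each gap of length $2$ is immediately followed by such a gap.

Given $x\in X_{110110}$, interchange each gap of length $2$ with the gap before it. That is, make the replacements
\[
00110\mapsto01100,\qquad 010110\mapsto011010.
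\]
No gap takes part in two interchanges, and the result lies in $X_{011011}$. The inverse map interchanges each gap of length $2$ with the gap after it. Both maps are given by local rules.
\end{proof}

This map is defined only on sequences that avoid the pattern. To pass from short patterns to longer ones, we need maps that are defined on all words.

\subsection{Equivalences obtained by exchanging occurrences}

We work with a strengthening of local Wilf equivalence in which no information crosses an occurrence.

\begin{defin}\label{def:transfer}
Let $|u|=|v|$. A \emph{transfer} from $u$ to $v$ is a local bijection $\Phi$ that satisfies Equation~\eqref{eq:em}, and for which there are length-preserving maps $\lambda,\rho:A^*\to A^*$ with
\begin{equation}\label{eq:split}
\Phi(yuz)=\lambda(y)\,v\,\rho(z)\qquad\text{for all } y,z\in A^*.
\end{equation}
We write $u\approx v$ if a transfer exists.
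\end{defin}

Since $\Phi$ is injective, $\lambda$ and $\rho$ are injective on each $A^n$, hence bijective. Thus $\Phi^{-1}(yvz)=\lambda^{-1}(y)\,u\,\rho^{-1}(z)$, and $\Phi^{-1}$ is a transfer from $v$ to $u$. Transfers can be composed, so $\approx$ is an equivalence relation. A permutation of the alphabet is a transfer from any pattern to its image.

Note also that $u\approx v$ implies $u\sim v$. Indeed, for $0<m<k=|u|$, we have $m\in B(u)$ if and only if $\{1,k-m+1\}\subseteq\Em(u,x)$ for some word $x$.

Our first source of transfers is the analogue for words of~\cite[Theorem~4.10]{AE}. In symbolic dynamics, such involutions come from the marker method~\cite{Hedlund,BLR}, as do the swaps in~\cite{CMRW}.

\begin{lem}\label{lem:swap}
Let $u=bsb$ and $v=btb$ have length $k$, where $b$ may be empty. Suppose that, for all $w,w'\in\{u,v\}$ and all $m$ with $|b|<m<k$, the suffix of $w$ of length $m$ is not a prefix of $w'$. Then $u\approx v$.
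\end{lem}

\begin{proof}
We may assume that $u\ne v$. Call an occurrence of $u$ or $v$ a \emph{site}, and call the positions of its middle part $s$ or $t$ its \emph{core}. Two sites of a word share at most $|b|$ positions, so the core of each site is disjoint from all other sites.

Let $\Phi(x)$ be obtained from $x$ by replacing $s$ with $t$, and $t$ with $s$, in every core. Each site of $x$ remains a site of $\Phi(x)$, with $u$ and $v$ interchanged. Any further site of $\Phi(x)$ would be disjoint from the cores of these, and so it would already be a site of $x$. Hence $\Phi$ is an involution satisfying Equation~\eqref{eq:em}. It is local with radius $k$.

In a word $yuz$, every site other than the displayed one lies either within $yb$, with its core in $y$, or within $bz$, with its core in $z$. This gives Equation~\eqref{eq:split}.
\end{proof}

\begin{exa}
Lemma~\ref{lem:swap} applies to $0010$ and $0110$, with $b=0$. An occurrence of $0010010$ is a pair of occurrences of $0010$ at distance $3$, and likewise for $0110110$ and $0110$. Thus, exchanging $0010$ and $0110$ everywhere gives a bijection for the smallest pair left open in~\cite{CHR}.
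\end{exa}

Exchanges are enough for unbordered patterns. At the level of conjugacy, the next result is~\cite[Theorem~4.3]{CMRW}, which is also proved by chains of swaps. We include a short proof because we need transfers.

\begin{prop}\label{prop:unbordered}
If $u$ and $v$ are unbordered patterns of the same length $k$ and neither is exceptional, then $u\approx v$.
\end{prop}

\begin{proof}
For $k\le2$, a permutation of the alphabet takes $u$ to $v$. Assume that $k\ge3$. The first letter $a$ and the last letter $c$ of $u$ are different.

Suppose that $q\ge3$. Choose a third letter $c'$, and let $w=a(c')^{k-2}c$, which is unbordered. No proper prefix of $w$ ends in $c$, and no proper suffix of $w$ begins with $a$. Hence $u\approx w$, by Lemma~\ref{lem:swap} with $b$ empty. Any two patterns of the form $w$ differ by a permutation of the alphabet, so $u\approx v$.

Now suppose that $q=2$. After complementing, we may assume that the patterns begin with $1$ and end with $0$. Let $w_j=1^j0^{k-j}$ for $2\le j\le k-2$. If $u$ has two runs, then it is some $w_j$, since it is not exceptional. Otherwise it has at least four runs. Let $\alpha$ be the length of its first run of zeros and $\beta$ the length of its last run of ones, so that $\alpha+\beta\le k-2$.

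A nonempty suffix of $u$ that is a prefix of $w_j$ has the form $1^j0^i$ with $i\ge1$, which forces $\beta\ge j$. A nonempty prefix of $u$ that is a suffix of $w_j$ has the form $1^i0^{k-j}$ with $i\geq1$, which forces $\alpha\ge k-j$. By Lemma~\ref{lem:swap},
\begin{equation}\label{eq:wj}
u\approx w_j\qquad\text{whenever }\beta<j<k-\alpha.
\end{equation}
In particular, $u\approx w_{\beta+1}$.

It remains to connect the patterns $w_j$ to each other, which is only needed for $k\ge5$. The pattern $1^{k-3}010$ is then unbordered and has $\alpha=\beta=1$. By~\eqref{eq:wj}, it is equivalent to every $w_j$.
\end{proof}

\subsection{Equivalences obtained by inclusion-exclusion}

In this subsection we extend a transfer between prefixes to a transfer between whole patterns. The first step is a way of rewriting the letters that follow each occurrence of a prefix.

\begin{defin}
Let $e$ be a pattern of length $\ell$, and let $N>\ell$. A \emph{return} to $e$ is a word in which $e$ occurs exactly twice, once as a prefix and once as a suffix. A \emph{tail} of $e$ is a word in which $e$ occurs exactly once, as a prefix. Let $C_N(e)$ be the set of returns and tails of length at most $N$.

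Two words in $C_N(e)$ have the same \emph{type} if they have the same length, they are both returns or both tails, and, in case their length is $N$, their last $\ell$ letters agree.

For $x\in A^*$ and $i\in\Em(e,x)$, the \emph{segment} of $x$ at $i$ is the longest word in $C_N(e)$ that occurs in $x$ at position $i$.
\end{defin}

In other words, the segment stops as soon as it completes another occurrence of $e$, reaches length $N$, or reaches the end of $x$. Its length is determined by $i$, $|x|$ and $\Em(e,x)$.

\begin{exa}
Let $e=10$, $N=5$ and $x=10110000110011$. Then $\Em(e,x)=\{1,4,10\}$. The segments are the return $10110$ and the tails $10000$ and $10011$.
\end{exa}

Matching words of equal length and equal ending is the idea behind Krieger's dimension group~\cite{Krieger}. The next lemma combines it with the marker method.

\begin{lem}\label{lem:recode}
Let $\pi$ be a permutation of $C_N(e)$ that preserves types. There is a transfer $\Psi$ from $e$ to $e$ such that, whenever $x$ has segment $c$ at position $i$, the word $\Psi(x)$ has segment $\pi(c)$ at position $i$.
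\end{lem}

\begin{proof}
Call a segment \emph{short} if it is a tail of length less than $N$. A short segment begins at the last occurrence of $e$ and ends at the end of $x$. The \emph{core} of a short segment consists of all its positions except the first $\ell$. The core of any other segment consists of all its positions except the first $\ell$ and the last $\ell$. In both cases, $c$ and $\pi(c)$ agree outside the core.

Let $i<i'$ be consecutive elements of $\Em(e,x)$. The segment at $i$ is not short, and it ends at or before position $i'+\ell-1$. So its core ends before position $i'$, and the segment itself ends before the core at $i'$ begins. It follows that the core of each segment is disjoint from all other segments. We can therefore define $\Psi(x)$ by replacing all segments $c$ with $\pi(c)$ simultaneously.

Consider $\ell$ consecutive positions of $x$. If they meet no core, their letters are unchanged. If they meet the core of a segment $c$, then they all lie in that segment. They are not its first $\ell$ positions and, if $c$ is a return, they are not its last $\ell$ positions. By the definition of returns and tails, they spell $e$ neither in $c$ nor in $\pi(c)$. This proves that $\Em(e,\Psi(x))=\Em(e,x)$.

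Consequently, the segments of $\Psi(x)$ occupy the same positions as those of $x$, and they are the words $\pi(c)$. The same construction applied to $\pi^{-1}$ is then inverse to $\Psi$. Both maps are local with radius $N$.

Finally, consider a word $yez$. The segments that start in $y$ are determined by $ye$, and their cores lie in $y$. The remaining segments are determined by $ez$, and their cores lie in $z$. This gives Equation~\eqref{eq:split}.
\end{proof}

The permutation $\pi$ will come from a counting argument. Say that a prefix $e$ of $u$ is \emph{isolated} if $0<|e|<|u|$ and $u$ is a return to $e$ or a tail of $e$. The following lemma is proved in the same way as~\cite[Lemmas~3.9 and~3.10]{AE}.

\begin{lem}\label{lem:count}
Let $e$ and $f$ be isolated prefixes of $u$ and $v$, respectively, with $u\sim v$ and $e\sim f$. For every $n$ and every set of positions $T$,
\begin{multline*}
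|\{x\in A^n: x\text{ begins with }u,\ \Em(e,x)=T\}|\\
=|\{x\in A^n: x\text{ begins with }v,\ \Em(f,x)=T\}|.
\end{multline*}
\end{lem}

\begin{proof}
Let $k=|u|$ and $\ell=|e|$. We may assume that $n\ge k$ and that $T\subseteq P=\{1,\dots,n-\ell+1\}$. For $S\subseteq P$, let $g(S)$ be the number of words in $A^n$ that begin with $u$ and satisfy $\Em(e,x)\supseteq S$. Define $g'(S)$ in the same way using $v$ and $f$.

The words counted by $g(S)$ have a prescribed copy of $u$ at position $1$ and a prescribed copy of $e$ at each position in $S$. If two of these copies disagree somewhere, then $g(S)=0$. Otherwise $g(S)=q^h$, where $h$ is the number of positions that they leave uncovered.

Copies of $e$ at $i<i'$ agree if and only if $i'-i\ge\ell$ or $\ell-(i'-i)\in B(e)$. Now compare the copy of $u$ with a copy of $e$ at $i$. They agree if $i=1$ or $i>k$. They disagree if $1<i<k-\ell+1$, because $e$ is isolated. If $k-\ell+1\le i\le k$, they agree if and only if $k-i+1\in B(u)$, because $e$ is a prefix of $u$.

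All these conditions, as well as $h$, are unchanged when $u,e$ are replaced with $v,f$. Thus $g(S)=g'(S)$ for all $S$. By inclusion-exclusion, both sides of the stated identity equal
\[
\sum_{T\subseteq S\subseteq P}(-1)^{|S\setminus T|}g(S).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:extend}
Let $e$ and $f$ be isolated prefixes of $u$ and $v$, respectively. If $u\sim v$ and $e\approx f$, then $u\approx v$.
\end{thm}

\begin{proof}
Let $k=|u|$ and $\ell=|e|$. Let $\Phi$ be a transfer from $e$ to $f$, let $R$ be a radius for $\Phi^{-1}$, and set $M=k+R$ and $N=M+\ell$. Define
\[
W=\{\Phi(uz):z\in A^*\},\qquad V=\{vz:z\in A^*\}.
\]
Both sets consist of words beginning with $f$. We will use Lemma~\ref{lem:recode} to carry $W$ onto $V$. Segments are taken with respect to $C=C_N(f)$.

\medskip\noindent\emph{Step 1: a word $x$ beginning with $f$ lies in $W$ if and only if its segment $c$ at position $1$ does, and likewise for $V$.}

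The first $k$ letters of $\Phi^{-1}(x)$ are determined by the first $M$ letters of $x$ when $|x|\ge M$. Hence
\begin{equation}\label{eq:firstM}
x\in W\iff x_1\dots x_M\in W\qquad\text{whenever }|x|\ge M.
\end{equation}
This proves the claim when $|c|=N$. If $c$ is a tail of length less than $N$, then $c=x$.

Suppose that $c$ is a return to $f$. Then $\Phi^{-1}(c)$ is a return to $e$, by Equation~\eqref{eq:em}. It is also a prefix of $\Phi^{-1}(x)$, by Equation~\eqref{eq:split} for $\Phi^{-1}$, applied at the second occurrence of $f$. Since $e$ is isolated, no return to $e$ is a proper prefix of $u$. So $\Phi^{-1}(x)$ begins with $u$ if and only if $\Phi^{-1}(c)$ does, as required.

The same arguments, with the identity in place of $\Phi$ and with $v,f$ in place of $u,e$, prove the claim and~\eqref{eq:firstM} for $V$.

\medskip\noindent\emph{Step 2: the sets $C\cap W$ and $C\cap V$ contain equally many words of each type.}

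By Lemma~\ref{lem:count} and Equation~\eqref{eq:em} for $\Phi$, the sets $W$ and $V$ contain equally many words $x$ of any given length $n$ with any given set $\Em(f,x)$. In particular, they contain the same number $r_n$ of returns of length $n$, and the same number of tails of length $n$.

It remains to compare the tails of length $N$ that end in a given word $s\in A^\ell$. Since $\Phi$ is a length-preserving bijection, $|W\cap A^M|=q^{M-k}$. By~\eqref{eq:firstM}, this is also the number of words in $W\cap A^N$ that end in $s$. Each of these words is either a tail or begins with a unique return, which lies in $W$ by Step~1.

Let $a_j$ be the number of words $z\in A^j$ such that $fz$ ends in $s$. A return of length $n\le N$ in $W$ ends in $f$, so it has exactly $a_{N-n}$ extensions of length $N$ that end in $s$. All of them lie in $W$, by Step~1. The number of tails of length $N$ in $W$ that end in $s$ is therefore
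\[
q^{M-k}-\sum_{n=\ell+1}^{N}r_n\,a_{N-n}.
\]
The same computation applies to $V$ and gives the same value.

\medskip\noindent\emph{Step 3: construction of the transfer.}

By Step~2, there is a type-preserving permutation $\pi$ of $C$ with $\pi(C\cap W)=C\cap V$. Let $\Psi$ be the transfer from $f$ to $f$ given by Lemma~\ref{lem:recode}. By Step~1, a word $x$ beginning with $f$ lies in $W$ if and only if $\Psi(x)\in V$.

Thus $\Theta=\Psi\circ\Phi$ is a transfer from $e$ to $f$, say $\Theta(yez)=\lambda(y)f\rho(z)$, such that
\begin{equation}\label{eq:begin}
ez\text{ begins with }u\iff f\rho(z)\text{ begins with }v.
\end{equation}
For any word $x$, both $\Em(u,x)$ and $\Em(v,\Theta(x))$ are subsets of $\Em(e,x)=\Em(f,\Theta(x))$. Applying~\eqref{eq:begin} at each position in this set shows that they are equal.

Finally, write $u=eu'$. Then $\Theta(yuz)=\lambda(y)f\rho(u'z)$, and $f\rho(u'z)$ consists of $v$ followed by a word that depends only on $z$. Hence $\Theta$ is a transfer from $u$ to $v$.
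\end{proof}

\begin{exa}\label{exa:extend}
Let $q=2$, $u=110110$ and $v=100100$, with isolated prefixes $e=1101$ and $f=1001$. By Lemma~\ref{lem:swap} with $b=1$, we can take $\Phi$ to be the exchange of $e$ and $f$. Then $W$ consists of $100110$, $1001100$, and all words that begin with $1001001$, $10011000$ or $10011101$. For any $N\ge12$, a suitable $\pi$ exchanges the tails
\[
100110\leftrightarrow100100,\qquad 1001100\leftrightarrow1001000,
\]
exchanges the prefixes
\[
10011000\leftrightarrow10010000,\qquad 10011101\leftrightarrow10010001
\]
in words of length at least $8$, and fixes all other words. Complementing, we get $110110\approx011011$, which strengthens Proposition~\ref{prop:warmup}.
\end{exa}

\subsection{Bordered patterns}

The longest border of a pattern need not be an isolated prefix. We first show that an exchange makes it one. The next lemma extends an observation of Halava, Harju and Ilie~\cite{HHI}, namely that one of the words $b0$ and $b1$ is not a proper power. Induction on the longest border is also used in~\cite{GOperiods,HHI}, to construct binary words with prescribed border lengths.

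\begin{lem}\label{lem:exists}
For every pattern $b$ and every $n\ge1$, at least one of $b0^nb$ and $b1^nb$ is a return to $b$.
\end{lem}

\begin{proof}
Let $p=|b|+n$, and let $\zeta$ be a primitive $p$th root of unity. For $a\in\{0,1\}$, let $\Sigma_a$ be the sum of $\zeta^i$ over the positions $i$ of the letter $1$ in $ba^n$.

Suppose that $b$ occurs in $ba^nb$ at position $j+1$, where $0<j<p$. The cyclic rotation of $ba^n$ by $j$ places then begins with $b$. It has the same multiset of letters as $ba^n$, so it equals $ba^n$. Hence $\zeta^j\Sigma_a=\Sigma_a$, and so $\Sigma_a=0$. This cannot happen for both values of $a$, because $0<n<p$ and
\[
\Sigma_1-\Sigma_0=\zeta^{|b|+1}\,\frac{1-\zeta^n}{1-\zeta}\ne0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:normal}
Let $u$ be a bordered pattern of length $k$, with longest border $b$.
\begin{enumerate}[label=(\alph*)]
\item If $k\le2|b|$, then $u$ is a return to $b$.
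\item If $k>2|b|$, then $u\approx w$ for every return $w$ to $b$ of length $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $p=k-|b|$. Since $b$ is a border, $u$ extends to an infinite sequence $y_1y_2\dots$ with period $p$. Suppose that $b$ occurs in $u$ at position $j+1$, where $0<j<p$. Then $y_{i+j}=y_i$ for $1\le i\le|b|$. As $|b|\ge p$, this holds for all $i$. So $u$ has a border of length $k-j>|b|$, a contradiction.

(b) Write $u=bsb$ and $w=btb$. We check the hypothesis of Lemma~\ref{lem:swap}. Let $|b|<m<k$. The suffix of $u$ of length $m$ is not a prefix of $u$, by the maximality of $b$. The suffix of $w$ of length $m$ does not begin with $b$, so it is a prefix of neither pattern. The prefix of $w$ of length $m$ does not end with $b$, so it is a suffix of neither pattern. This covers all four cases.
\end{proof}

\begin{prop}\label{prop:lift}
Let $u\sim v$ be bordered patterns with longest borders $b$ and $b'$. If $b\approx b'$, then $u\approx v$. In particular, $u\approx v$ if $B(u)=\{1\}$.
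\end{prop}

\begin{proof}
By Lemmas~\ref{lem:exists} and~\ref{lem:normal}, we have $u\approx w$ and $v\approx w'$, where $w$ is a return to $b$ and $w'$ is a return to $b'$. Then $w\sim u\sim v\sim w'$, and $b,b'$ are isolated prefixes of $w,w'$. Theorem~\ref{thm:extend} gives $w\approx w'$. For the last statement, any two letters are related by a permutation of the alphabet.
\end{proof}

This proposition is not yet enough for an induction, because the shortest borders may be exceptional. That is the case for $110110$ and $011011$, whose borders $110$ and $011$ turn out to be inequivalent. As in Example~\ref{exa:extend}, we get around this by using a prefix that is longer than the border.

\begin{thm}\label{thm:bordered}
If $u$ and $v$ are bordered and $u\sim v$, then $u\approx v$.
\end{thm}

\begin{proof}
We use induction on $k=|u|$. Let $b$ and $b'$ be the longest borders of $u$ and $v$, and let $m$ be their common length. The borders of $b$ are the other borders of $u$, and similarly for $b'$, so $b\sim b'$. If $b$ is bordered, then $b\approx b'$ by induction, and Proposition~\ref{prop:lift} applies. It also applies if $m=1$.

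Assume now that $b$ and $b'$ are unbordered and that $m\ge2$. Two occurrences of $b$ cannot overlap, so $n=k-2m\ge0$. Let $a$ and $c$ be the first and last letters of $b$, which are different, and set
\[
w=bc^nb,\qquad e=bc^na.
\]
An occurrence of $b$ in $w$ cannot start in the middle part $c^n$, since $b$ begins with $a$. Nor can it overlap another occurrence. Hence $w$ is a return to $b$. We have $u=w$ if $n=0$, and $u\approx w$ by Lemma~\ref{lem:normal}(b) if $n\ge1$.

Since $m\ge2$, the word $e$ is a proper prefix of $w$. It begins with $b$ and is longer than $b$, so it occurs nowhere else in $w$. Thus $e$ is an isolated prefix of $w$.

We claim that $B(e)=\{1\}$. First, $bc^n$ is unbordered. Indeed, a border would begin with $a$, so it would have more than $n$ letters, and deleting its last $n$ letters would leave a border of $b$. Now $a$ is a border of $e$, while deleting the last letter of a longer border would leave a border of $bc^n$. This proves the claim.

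Construct $w'$ and $e'$ from $b'$ in the same way. Then $|e|=|e'|$ and $B(e)=B(e')=\{1\}$, so $e\approx e'$ by Proposition~\ref{prop:lift}. Since $w\sim u\sim v\sim w'$, Theorem~\ref{thm:extend} gives $w\approx w'$. Therefore $u\approx v$.
\end{proof}

\subsection{The exceptional patterns}

To separate the exceptional patterns from the others, we look at constant sequences. Call a constant sequence $y\in X_u$ a \emph{sink} if no other $x\in X_u$ has $x_i=y_i$ for all sufficiently negative $i$. Call it a \emph{source} if no other $x\in X_u$ has $x_i=y_i$ for all sufficiently positive $i$. A conjugacy and its inverse are given by local rules, so they take sinks to sinks and sources to sources.

\begin{lem}\label{lem:sink}
Let $q=2$, let $\{a,c\}=\{0,1\}$, and let $u$ be unbordered of length $k\ge3$. The constant sequence with letter $a$ is a sink of $X_u$ if and only if $u=a^{k-1}c$. It is a source if and only if $u=ca^{k-1}$.
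\end{lem}

\begin{proof}
Both constant sequences lie in $X_u$. If $u=a^{k-1}c$, then $a^{k-1}$ can only be followed by $a$, so we have a sink.

Suppose that $u\ne a^{k-1}c$. The only unbordered words of length $k$ that occur in $\cdots aacaa\cdots$ are $a^{k-1}c$ and $ca^{k-1}$. So this sequence lies in $X_u$ unless $u=ca^{k-1}$, and in that case $\cdots aacc\cdots$ lies in $X_u$. Either way, the constant sequence is not a sink. The statement about sources follows by reversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Apply the local rules of $\Phi$ and $\Phi^{-1}$ to bi-infinite sequences. The resulting maps are mutually inverse and satisfy Equation~\eqref{eq:em}, since both properties can be checked on long finite subwords. This gives (ii). An automorphism as in (ii) maps $X_u$ onto $X_v$, which gives (iii).

Assume (iii). We use a formula of Lind~\cite[Theorem~1]{Lind}; see also~\cite[Section~2]{CMRW}. If $|u|=k$, and $p_n$ is the number of $x\in X_u$ with $x_{i+n}=x_i$ for all $i$, then
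\[
\exp\Big(-\sum_{n\ge1}p_n\frac{t^n}{n}\Big)=(1-qt)\Big(1+\sum_{m\in B(u)}t^{k-m}\Big)+t^k.
\]
This polynomial is therefore a conjugacy invariant. Its value at $t=1/q$ determines $k$, and then its coefficients determine $B(u)$. Hence $u\sim v$. If one of the patterns is exceptional, then both are unbordered of length $k\ge3$. By Lemma~\ref{lem:sink}, they then both lie in $\{1^{k-1}0,\,0^{k-1}1\}$ or both lie in $\{01^{k-1},\,10^{k-1}\}$. This gives (iv).

Assume (iv). If the patterns are bordered, then $u\approx v$ by Theorem~\ref{thm:bordered}. If they are unbordered and neither is exceptional, then $u\approx v$ by Proposition~\ref{prop:unbordered}. In the remaining case, a permutation of the alphabet takes $u$ to $v$. This gives (i).
\end{proof}

\section{Patterns in Higher Dimensions}\label{sec:arrays}

Throughout this section, patterns are elements of $A^F$ for a fixed finite set $F\subset\Z^d$.

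\subsection{Equivalences obtained by merging letters}

Returns have no evident analogue for arrays. Instead we change all the occurrences in an overlapping family together, in the spirit of~\cite[Proposition~4.14]{AE}. A letter that is missing from one of the patterns makes this change reversible.

\begin{lem}\label{lem:merge}
Let $a\ne c$ be letters, and let $u$ be obtained from $w\in A^F$ by replacing every $c$ with $a$. If $O(u)=O(w)$, then some automorphism $\Phi$ of $A^{\Z^d}$ satisfies $\Em(w,\Phi(x))=\Em(u,x)$ for all $x$.
\end{lem}

\begin{proof}
Let $K=\{s\in F:w_s=c\}$. Call $g\in\Z^d$ a \emph{site} of an array $x$ if
\[
x_{g+s}\in\{a,c\}\ \text{ for } s\in K,\qquad x_{g+s}=u_s\ \text{ for } s\in F\setminus K.
\]
We call $g+K$ the \emph{core} of the site and $g+(F\setminus K)$ its \emph{frame}.

Since $u$ does not contain $c$, replacing every $c$ in $x$ with $a$ turns all sites into occurrences of $u$. So any two sites $g,h$ satisfy $g-h\in O(u)=O(w)$. If $g+s=h+t$ with $s,t\in F$, it follows that $w_s=w_t$, and so $s\in K$ if and only if $t\in K$. In other words, no core meets a frame in any array.

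Let $\Phi(x)$ be obtained from $x$ by interchanging $a$ and $c$ on the union of the cores. This is a local rule. No frame is changed, so every site of $x$ is a site of $\Phi(x)$. Conversely, let $g$ be a site of $\Phi(x)$. Its frame is disjoint from the cores of the sites of $x$, since these are also sites of $\Phi(x)$. So its frame was not changed, and the letters in its core were already in $\{a,c\}$. Hence $g$ is a site of $x$.

Thus $x$ and $\Phi(x)$ have the same sites, and $\Phi$ is an involution. The occurrences of $u$ are the sites whose core contains only $a$, and the occurrences of $w$ are the sites whose core contains only $c$. The map $\Phi$ interchanges these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
(a) Assign distinct letters of $A$ to the distinct pairs $(u_s,v_s)$, and let $w\in A^F$ be the resulting pattern. Then $O(w)=O(u)\cap O(v)=O(u)$.

Starting from $w$, merge two letters at a time, always choosing letters whose pairs have the same first coordinate. We end with a pattern that differs from $u$ by a permutation of the alphabet. Merging letters can only enlarge the set $O$, and this set is the same at the beginning and at the end. So it is the same at every step, and Lemma~\ref{lem:merge} applies to each merge. Composing, we get an automorphism that takes the occurrences of $u$ to those of $w$. The same holds for $v$ and $w$, and part (a) follows.

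(b) One direction follows from (a). For the other, suppose without loss of generality that there is some $g\in O(u)\setminus O(v)$. Since $F$ is a product of intervals, each nonempty intersection of $F$ with a coset of $\Z g$ has the form $\{s,s+g,\dots,s+jg\}$. The pattern $u$ is constant on each such set.

Let $\Lambda=\Z g+n\Z^d$, where $n$ is a multiple of the order of the torsion subgroup of $\Z^d/\Z g$. If $n$ is large enough, then two elements of $F$ are congruent modulo $\Lambda$ only if they are congruent modulo $\Z g$. Hence $u$ occurs in some $\Lambda$-invariant array. On the other hand, $v$ occurs in no such array, because $g\notin O(v)$. So $X_v$ contains all $q^{[\Z^d:\Lambda]}$ of the $\Lambda$-invariant arrays, while $X_u$ contains fewer. The two shifts are therefore not conjugate.
\end{proof}

\subsection{A note on binary patterns in the plane}

In one dimension, the only exceptions in Theorem~\ref{thm:main} come from reducible shifts. This is no longer so for $d=2$. Recall that a shift is \emph{mixing} if any two finite arrays that appear in it also appear together in one of its elements, at any sufficiently large relative displacement.

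\begin{prop}\label{prop:plane}
Let $q=2$, and let
\[
u=\begin{pmatrix}1&1&0\\1&1&0\end{pmatrix},\qquad
v=\begin{pmatrix}1&0&0\\1&0&0\end{pmatrix}.
\]
Then $O(u)=O(v)$, and the shifts $X_u$ and $X_v$ are mixing, but they are not conjugate.
\end{prop}

\begin{proof}
The words $110$ and $100$ are unbordered. For both patterns, it follows that two overlapping copies agree if and only if their displacement is vertical. Hence $O(u)=O(v)$.

Take a rectangular array that avoids $u$. Attach an alternating column $0,1,0,1,\dots$ of the same height to its left and to its right, and fill the rest of the plane with zeros. Each row of $u$ contains a $1$, so an occurrence of $u$ would lie within the rows of the rectangle. Each column of $u$ is constant, so this occurrence could not meet an alternating column. It would then lie inside the rectangle or consist of zeros, and both are impossible. Two rectangles padded in this way can be placed at any sufficiently large displacement without creating an occurrence. Thus $X_u$ is mixing, and the same argument applies to $X_v$.

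A conjugacy from $X_u$ to $X_v$ would restrict to the arrays with constant columns. It would then give a conjugacy between the one-dimensional shifts $X_{110}$ and $X_{100}$, contrary to Lemma~\ref{lem:sink}.
\end{proof}

These two patterns form only three distinct pairs $(u_s,v_s)$. By Theorem~\ref{thm:higher}, their shifts become conjugate as soon as a third letter is added to the alphabet.

\begin{thebibliography}{99}

\bibitem{AE} J.~S. Auli and S.~Elizalde, Consecutive patterns in inversion sequences, \emph{Discrete Math. Theor. Comput. Sci.} 21:2 (2019), \#6.

\bibitem{BLR} M.~Boyle, D.~Lind and D.~Rudolph, The automorphism group of a shift of finite type, \emph{Trans. Amer. Math. Soc.} 306 (1988), 71--114.

\bibitem{CHR} J.~Carrigan, I.~Hollars and E.~Rowland, A natural bijection for contiguous pattern avoidance in words, \emph{Discrete Math.} 347 (2024), 113793.

\bibitem{CMRW} N.~Chandgotia, B.~Marcus, J.~Richey and C.~Wu, Shifts of finite type obtained by forbidding a single pattern, \emph{Discrete Contin. Dyn. Syst.} 48 (2026), 538--576. Numbering refers to arXiv:2409.09024.

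\bibitem{Che} H.~Cheriyath, A note on the perturbations of subshifts, arXiv:2506.20750 (2025).

\bibitem{DE} T.~Dwyer and S.~Elizalde, Wilf equivalence relations for consecutive patterns, \emph{Adv. in Appl. Math.} 99 (2018), 134--157.

\bibitem{GOperiods} L.~J. Guibas and A.~M. Odlyzko, Periods in strings, \emph{J. Combin. Theory Ser. A} 30 (1981), 19--42.

\bibitem{GO} L.~J. Guibas and A.~M. Odlyzko, String overlaps, pattern matching, and nontransitive games, \emph{J. Combin. Theory Ser. A} 30 (1981), 183--208.

\bibitem{HHI} V.~Halava, T.~Harju and L.~Ilie, Periods and binary words, \emph{J. Combin. Theory Ser. A} 89 (2000), 298--303.

\bibitem{Hedlund} G.~A. Hedlund, Endomorphisms and automorphisms of the shift dynamical system, \emph{Math. Systems Theory} 3 (1969), 320--375.

\bibitem{KR} K.~H. Kim and F.~W. Roush, The Williams conjecture is false for irreducible subshifts, \emph{Ann. of Math.} 149 (1999), 545--558.

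\bibitem{Krieger} W.~Krieger, On dimension functions and topological Markov chains, \emph{Invent. Math.} 56 (1980), 239--250.

\bibitem{Lind} D.~Lind, Perturbations of shifts of finite type, \emph{SIAM J. Discrete Math.} 2 (1989), 350--365.

\bibitem{LM} D.~Lind and B.~Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, second edition, Cambridge University Press, 2021.

\bibitem{OEIS} OEIS Foundation Inc., \emph{The On-Line Encyclopedia of Integer Sequences}, \texttt{https://oeis.org}.

\end{thebibliography}

\end{document}
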